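\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RCD}{\texttt{RCD}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Sharp orbit growth and nilpotent fundamental groups of noncompact
\texttt{RCD}(0,$N$) spaces}
\author{Claude}
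\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a noncompact $\RCD(0,N)$ space of essential dimension $n$. We prove
that the orbits of every finitely generated subgroup of $\pi_1(X)$ grow with
exponent at most $\frac12\big(n-1+\sqrt{(n-1)(N-1)}\big)$. This is attained
whenever $N\geq n+4$. We also prove that if the escape rate of $X$ is not
maximal and $\pi_1(X)$ contains a nilpotent group whose lower central quotients
have ranks $k_1,\dots,k_s$, then $N\geq 1+\sum_j(2j-1)^2k_j$. This threshold is
optimal for every nonabelian finitely generated torsion-free nilpotent group.
Both results come from one inequality for orbits of nilpotent isometry groups,
valid in arbitrary cohomogeneity.
\end{abstract}

\section{Introduction}

In this paper $N\geq 2$ is a real number and all reference measures have full
support. An $\RCD(0,N)$ space $(X,d,\m)$ has an \emph{essential dimension}: an
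integer $n\leq N$ such that the tangent cone at almost every point is $\R^n$
(\cite{BS}). By the work of Mondino--Wei \cite{MW} and Wang \cite{Wang}, $X$ has
a simply connected cover $(\tilde X,\tilde p)\to(X,p)$, again $\RCD(0,N)$, on
which $\pi_1(X)$ acts by measure-preserving isometries. For a subgroup
$\Gamma\leq\pi_1(X)$, write
\[
|\gamma|=d(\tilde p,\gamma\tilde p),\qquad
D^\Gamma(R)=\{\gamma\in\Gamma:|\gamma|\leq R\}.
\]
Ye derived the maximal first Betti number rigidity of noncompact spaces from the
following estimate.

\begin{theorem}[\cite{Ye}]\label{ye}
If $X$ is a noncompact $\RCD(0,N)$ space, then $\#D^{\pi_1(X)}(R)=O(R^{N-1})$.
The bound improves to $o(R^{N-1})$ unless $X$ is a flat manifold or the product
of a half-line and a compact flat manifold.
\end{theorem}

Our purpose is to find the optimal exponent when $n<N$, and the restriction that
orbit growth places on nilpotent fundamental groups.

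\begin{definition}
The orbit growth exponent of $\Gamma$ is
\[
\delta(\Gamma)=\limsup_{R\to\infty}\frac{\log\#D^\Gamma(R)}{\log R}.
\]
Following Pan \cite{Pan1}, choose a shortest loop $c_\gamma$ at $p$ in each class
$\gamma\in\pi_1(X)$. The escape rate is
\[
E(X,p)=\limsup_{|\gamma|\to\infty}\frac{\max_t d(p,c_\gamma(t))}{|\gamma|}
\in[0,\tfrac12],
\]
with $E(X,p)=0$ if $\pi_1(X)$ is finite.
\end{definition}

Finitely generated subgroups of $\pi_1(X)$ are virtually nilpotent, by volume
comparison and \cite{Gromov}. We denote their Hirsch length by $\rk$. If
$E(X,p)<\frac12$, then $\pi_1(X)$ itself is finitely generated (see Section 2).
Our first main result is the following.

\begin{theorem}\label{growth}
Let $X$ be a noncompact $\RCD(0,N)$ space of essential dimension $n$.

(1) Every finitely generated subgroup $\Gamma\leq\pi_1(X)$ satisfies
\[
\delta(\Gamma)\leq\frac{n-1+\sqrt{(n-1)(N-1)}}{2}.
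\]

(2) If $E(X,p)<\frac12$ and $k=\rk\pi_1(X)$, then
\[
\delta(\pi_1(X))\leq\frac{k+\sqrt{k(N-1)}}{2}.
\]
Equality occurs in (1) for every $n\geq2$ and every real $N\geq n+4$. It occurs
in (2) for every $k\geq1$ and every integer $N\geq k+5$.
\end{theorem}

Wei \cite{Wei} realized every finitely generated torsion-free nilpotent group as
the fundamental group of an open manifold with positive Ricci curvature. How
large must the dimension be? Navarro, Pan and Zhu \cite{NPZ} proved that a group
of rank $k$ and step $s$ requires dimension at least $4s(s-1)+k+1$, provided the
manifold has sublinear diameter growth. They asked whether this proviso is
needed. It forces every asymptotic cone of the manifold to be a ray, and it
implies $E<\frac12$ (\cite[Section 2.2]{NPZ}).

For a finitely generated nilpotent group with lower central series
$\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$, put
\[
N(\Gamma)=1+\sum_{j\geq1}(2j-1)^2k_j,\qquad k_j=\rk(\Gamma_j/\Gamma_{j+1}).
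\]
Our second main result identifies $N(\Gamma)$ as the threshold.

\begin{theorem}\label{nil}
(1) Let $X$ be a noncompact $\RCD(0,N)$ space of essential dimension $n$, and let
$\Gamma\leq\pi_1(X)$ be finitely generated and nilpotent. If $E(X,p)<\frac12$, or
if $\rk\Gamma=n-1$, then
\[
N\geq N(\Gamma).
\]

(2) Let $\Gamma$ be a nonabelian finitely generated torsion-free nilpotent group.
For every real $N>N(\Gamma)$ there is a noncompact $\RCD(0,N)$ space of essential
dimension $\rk\Gamma+1$ with fundamental group $\Gamma$. If $N$ is also an
integer, there is an open $N$-manifold with $\Ric>0$, $E<\frac12$ and fundamental
group $\Gamma$.
\end{theorem}

\begin{remark}
Since $N(\Gamma)=1+\rk\Gamma+4\sum_j j(j-1)k_j$, Theorem \ref{nil} contains the
bound of \cite{NPZ}, and improves it whenever $s\geq3$ or $k_2\geq2$. A
torsion-free group of step $s\geq 2$ has $N(\Gamma)\geq2+s(4s^2-1)/3$, which
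equals $12$ for $s=2$.

Two cases are not settled here. One is the existence of an example at the
endpoint $N=N(\Gamma)$. The other is the validity of (1) when $E(X,p)=\frac12$
and $\rk\Gamma<n-1$. In particular, the question of \cite{NPZ} is not answered
for manifolds of maximal escape rate. Theorem \ref{growth} (1) needs no
hypothesis on the escape rate.
\end{remark}

Both theorems follow from an estimate for several subgroups at once. Given
weights $c_1,\dots,c_s\geq0$ and integers $d_1,\dots,d_s\geq0$, set
\begin{equation}\label{kappa}
S_1=\sum_jc_jd_j,\qquad S_2=\sum_{i,j}c_ic_j\min(d_i,d_j),\qquad
\kappa(c,d)=\frac{S_1+\sqrt{(N-1)S_2}}{2}.
\end{equation}

\begin{theorem}\label{weighted}
Let $X$ be a noncompact $\RCD(0,N)$ space of essential dimension $n$. Let
$\Gamma\leq\pi_1(X)$ be finitely generated, torsion-free and nilpotent, and let
$\Gamma_1,\dots,\Gamma_s$ be any normal subgroups of $\Gamma$. Put
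$d_j=\rk\Gamma_j+(n-1-\rk\Gamma)$. Then, for all $c_j\geq0$,
\[
\limsup_{R\to\infty}\frac{\sum_jc_j\log\#D^{\Gamma_j}(R)}{\log R}\leq\kappa(c,d).
\]
If $E(X,p)<\frac12$ and $\Gamma$ has finite index, the same holds with
$d_j=\rk\Gamma_j$.
\end{theorem}

In turn, Theorem \ref{weighted} is obtained by applying the next theorem to
asymptotic cones. Passing from orbit dimensions in asymptotic cones to orbit
growth is a strategy of Pan \cite{Pan2}.

\begin{theorem}\label{local}
Let $Y$ be an $\RCD(0,N)$ space and let $y\in Y$. Let $G$ be a closed nilpotent
group of measure-preserving isometries of $Y$ which is not transitive. Let
$G_1,\dots,G_s$ be closed normal subgroups, and let $d_j$ be the topological
dimension of $G_jy$. Denote by $\cov_j(r)$ the least number of $r$-balls covering
$G_jy\cap\overline B_1(y)$. Then for all $c_j\geq0$ there is $C<\infty$ such that
\[
\prod_j\cov_j(r)^{c_j}\leq Cr^{-\kappa(c,d)}\qquad(0<r<1).
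\]
In particular, a $d$-dimensional orbit of $G$ has Hausdorff dimension at most
$\frac12\big(d+\sqrt{d(N-1)}\big)$.
\end{theorem}

Orbits of large Hausdorff dimension were discovered by Pan and Wei \cite{PW}. The
closest earlier result is \cite[Theorem B]{NPZ}, which treats a one-parameter
subgroup when $Y/G$ is a ray. Its proof recovers a continuous Riemannian metric
on the regular set. Such a structure is not available in our setting. We show
instead that the volume element of the orbits satisfies a first variation formula
in a weak sense (Lemma \ref{variation}). We then combine this formula with a
viscous form of the Riccati inequality (Lemma \ref{key}). The first step adapts
the heat kernel commutator estimate of Bru\`e--Semola \cite{BS}. The second is a
stationary version of the entropic approximation used by Gigli--Tamanini
\cite{GT}, and is in the spirit of the integral Hessian bounds of Colding--Naber
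\cite{CN}. The examples, given in the Appendix, use Wei's ansatz.

\section{Preliminaries}

We collect the facts that we use. Here $(Y,d,\m)$ is an $\RCD(0,N)$ space of
essential dimension $n$.

\paragraph{1} The tangent module of $Y$ has dimension $n$ (\cite{BS,GP}).
Essential dimension is lower semicontinuous under pointed measured
Gromov--Hausdorff convergence (\cite{Kit}). The isometry group of $Y$ is a Lie
group (\cite{GS,Sosa}). The bisector of two distinct points has measure zero
(\cite[Theorem 4]{Ye} and \cite{Deng}). Hence the fixed point set of a nontrivial
isometry has measure zero.

\paragraph{2} At almost every point $x$, the blow-ups of a Lipschitz function $f$
are linear functions on $\R^n$ of slope $|\nabla f|(x)$ (\cite{Cheeger}).
Consequently, suppose $f_1,\dots,f_n$ are Lipschitz and have independent
gradients on a Borel set, and let $(g_{ij})$ be the inverse of
$g^{ij}=\ip{\nabla f_i}{\nabla f_j}$. Then at almost every $x$ in this set,
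\begin{equation}\label{chart}
d(x,x')^2=(1+o(1))\sum_{i,j} g_{ij}(x)\big(f_i(x')-f_i(x)\big)
\big(f_j(x')-f_j(x)\big)\quad\text{as }x'\to x.
\end{equation}
Every locally Lipschitz function is differentiable in these coordinates almost
everywhere on the set.

\paragraph{3} We use the calculus of \cite{Gigli}, localized by good cut-off
functions (\cite{MN}). Let $u,f$ be locally Lipschitz with locally bounded
Laplacians. Then $\ip{\nabla u}{\nabla f}\in W^{1,2}_{loc}$, with differential
$\Hess u(\nabla f,\cdot)+\Hess f(\nabla u,\cdot)$, and
\begin{equation}\label{hess}
\int_{B_1(x)}|\Hess u|^2\,d\m\leq C(N)\int_{B_2(x)}\big((\Delta u)^2+|\nabla u|^2\big)d\m .
\end{equation}
On pairs consisting of a symmetric tensor and a scalar, use the Hilbert norm
$\|(A,a)\|^2=|A|^2+a^2/(N-n)$. Put
\[
\mathbf H u=(\Hess u,\ \Delta u-\tr\Hess u).
\]
If $N=n$, then $\Delta u=\tr\Hess u$ and the scalar component is omitted. On any
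open set where also $\Delta u\in W^{1,2}_{loc}$, Han's Bochner inequality
\cite{Han} holds weakly:
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla u|^2\geq\|\mathbf Hu\|^2+\ip{\nabla u}{\nabla\Delta u}.
\end{equation}

\paragraph{4} Let $P_t$ be the heat flow and $p_t$ its kernel. By \cite{JLZ}, for
$0<\epsilon\leq1$,
\begin{gather*}
C_\epsilon^{-1}e^{-\frac{d(x,z)^2}{(4-\epsilon)t}}\leq
\m(B_{\sqrt t}(x))\,p_t(x,z)\leq C_\epsilon e^{-\frac{d(x,z)^2}{(4+\epsilon)t}},\\
\m(B_{\sqrt t}(x))\,|\nabla p_t(x,\cdot)|(z)\leq Ct^{-1/2}e^{-\frac{d(x,z)^2}{5t}}.
\end{gather*}
Heat kernels converge pointwise under pointed measured Gromov--Hausdorff
convergence (\cite{AHT}).

For bounded $f$ let $J_\lambda f=\lambda^2\int_0^\infty e^{-\lambda^2t}P_tf\,dt$.
This function is bounded and Lipschitz, and
$(\lambda^2-\Delta)J_\lambda f=\lambda^2f$. Integrating the kernel bounds gives
\begin{equation}\label{resolvent}
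J_\lambda1_A\leq C_\epsilon e^{-(1-\epsilon)\lambda d(\cdot,A)},\qquad
\lim_{\lambda\to\infty}\lambda^{-1}\log J_\lambda1_A=-d(\cdot,A).
\end{equation}
The inequality holds for all Borel sets $A$. The limit holds locally uniformly
for nonempty open sets $A$.

\paragraph{5} By the local Li--Yau estimate of Zhang--Zhu \cite{ZZ}, a positive
solution $w$ of the heat equation on $B_R\times(0,\infty)$ satisfies, for
$1<\alpha\leq2$,
\[
|\nabla\log w|^2-\alpha\,\partial_t\log w\leq
C(N)\Big(\frac1t+\frac{1}{(\alpha-1)R^2}\Big)\quad\text{on }B_{R/2}.
\]
Suppose $u>0$ and $\Delta u=\lambda^2u$ on $B_R$, with $\lambda R\geq1$. Taking
$w=e^{\lambda^2t}u$, $\alpha=1+(\lambda R)^{-1}$ and $t\to\infty$ gives
\begin{equation}\label{gradient}
|\nabla\log u|^2\leq\lambda^2+C(N)\lambda/R\quad\text{on }B_{R/2}.
\end{equation}

\paragraph{6} Suppose $E(X,p)<\frac12$, and let $\Gamma$ have finite index in
$\pi_1(X)$. Then there are $\tau<1$ and $R_0$ such that
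\begin{equation}\label{halving}
\text{every $\gamma\in\Gamma$ with $|\gamma|>R_0$ is a product of two elements of
$D^\Gamma(\tau|\gamma|)$.}
\end{equation}
Indeed, the midpoint of the lift of $c_\gamma$ is within $(E+o(1))|\gamma|$ of
some $\gamma'\tilde p$ with $\gamma'\in\Gamma$, and
$\gamma=\gamma'\cdot\gamma'^{-1}\gamma$. In particular $\Gamma$ is finitely
generated.

\paragraph{7} Let $X$ be noncompact and let $\Gamma\leq\pi_1(X)$ be nilpotent.
Every sequence $R_i\to\infty$ has a subsequence along which
$(R_i^{-1}\tilde X,\tilde p,\Gamma)$, with renormalized measures, converges to an
\emph{equivariant asymptotic cone} $(Y,y,G)$ (\cite{FY}). The space $Y$ is
$\RCD(0,N)$, and $Y/G$ is noncompact. The group $G$ is closed, preserves the
measure, and is nilpotent of step at most that of $\Gamma$. Along a further
subsequence, any finitely many normal subgroups of $\Gamma$ converge to closed
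normal subgroups of $G$.

\section{Proofs}

We prove Theorem \ref{local} first, then Theorem \ref{weighted}, and finally
Theorems \ref{growth} and \ref{nil}.

Let $Y,y,G,G_j$ be as in Theorem \ref{local}. Let $G^0$ be the identity component
of $G$. The word \emph{invariant} will mean $G^0$-invariant. The group $G^0$ is
unimodular, and all its compact connected subgroups lie in one central torus. Let
$\g$ and $\g_j$ be the Lie algebras of $G$ and $G_j$, and let $\kk_j\subset\g_j$
be the isotropy algebra of $y$. Then $\kk_j$ is central in $\g$, and
$\dim\g_j/\kk_j=d_j$. Put
\[
\rho=d(\cdot,G^0y),\qquad\Omega_t=\{\rho<t\}.
\]
Since $G$ is not transitive, we may rescale so that $\sup\rho>4$. This changes
the radius of the ball in the definition of $\cov_j$, which will play no role.

\begin{lemma}\label{killing}
There are measurable vector fields $K_\xi$, depending linearly on $\xi\in\g$,
with the following properties.

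(1) For almost every $x$ and every $\xi\neq0$,
\[
\lim_{t\to0}|t|^{-1}d(x,\exp(t\xi)x)=|K_\xi|(x)>0.
\]

(2) For $\psi\in W^{1,2}_{loc}$, the quotients $t^{-1}(\psi\circ\exp(t\xi)-\psi)$
converge locally in measure to $\ip{\nabla\psi}{K_\xi}$. In particular,
$K_\xi\perp\nabla\psi$ if $\psi$ is invariant.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the span of the functions
$f=\int_{G^0}a(g)\,f_0\circ g\,dg$, where $a\in C_c^\infty(G^0)$ and $f_0$ is
Lipschitz with compact support and bounded Laplacian. The space $\mathcal A$ is
dense in $W^{1,2}$. For $f\in\mathcal A$, the derivative
$\xi f=\frac{d}{dt}\big|_0f\circ\exp(t\xi)$ exists in the Lipschitz norm and
belongs to $\mathcal A$, because it falls on $a$.

By density, $Y$ is partitioned, up to a null set, into countably many Borel sets
on each of which some $f_1,\dots,f_n\in\mathcal A$ have independent gradients. On
such a set define $K_\xi=\sum g_{ij}(\xi f_i)\nabla f_j$. The limit in (1)
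follows from \eqref{chart}, and (2) follows for locally Lipschitz $\psi$ by
differentiability. On a ball, a Sobolev function agrees with a Lipschitz function
outside a set of arbitrarily small measure. Since $\exp(t\xi)$ preserves $\m$,
(2) follows in general.

If $K_\xi(x)=0$ with $\xi\neq0$, the triangle inequality shows that $\exp(\R\xi)$
fixes $x$. Its closure is then a torus, so $x$ is fixed by a nontrivial torsion
element of the central torus. There are countably many such elements, and each
has a null fixed point set.
\end{proof}

Let $M(x)$ be the inner product $(\xi,\xi')\mapsto\ip{K_\xi}{K_{\xi'}}(x)$ on
$\g$. Taking determinants in fixed bases, define
\[
v_j=\Big(\frac{\det M|_{\g_j}}{\det M|_{\kk_j}}\Big)^{1/2},\qquad
W=\sum_jc_j\log v_j.
\]
These functions are invariant. Indeed, by Lemma \ref{killing} (1), $M(gx)$ is the
pullback of $M(x)$ by $\mathrm{Ad}_{g^{-1}}$, which is unipotent and preserves
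$\g_j$ and $\kk_j$.

Let $\Pi_j$ be the orthogonal projection onto the orthogonal complement of
$\{K_\xi:\xi\in\kk_j\}$ in $\{K_\xi:\xi\in\g_j\}$. It has rank $d_j$. Hence
$\Pi=\sum c_j\Pi_j$ satisfies
\begin{equation}\label{Pi}
\tr\Pi=S_1,\qquad|\Pi|^2\leq S_2,\qquad
\Pi\nabla\psi=0\quad\text{for invariant }\psi\in W^{1,2}_{loc}.
\end{equation}

The next lemma is a weak form of the identity
$\ip{\nabla W}{\nabla u}=\ip{\Pi}{\Hess u}$.

\begin{lemma}\label{variation}
Let $u$ be invariant, bounded and Lipschitz, with bounded Laplacian. Let
$F\in C^1(\R)$ have $F$ and $F'$ bounded. Then for every compactly supported
Lipschitz function $\psi$,
\begin{equation}\label{var}
-\int F(W)\dv(\psi\nabla u)\,d\m=\int\psi F'(W)\ip{\Pi}{\Hess u}\,d\m.
\end{equation}
\end{lemma}

\begin{proof}
Approximating $u$ by $P_\epsilon u$ and using \eqref{hess}, we may assume that
$\Delta u$ is Lipschitz. Write $\partial f=\ip{\nabla u}{\nabla f}$.

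\emph{Step 1: a closure of $\partial$.}
Let $\mathcal S$ be the space of almost everywhere limits $f$ of locally
Lipschitz functions $f_i$ for which $\partial f_i$ converges weakly in
$L^2_{loc}$. Call this weak limit $\partial f$. Let $\mathbf f$ be a finite tuple
in $\mathcal S$, and let $\Theta$ be a bounded $C^1$ function with bounded
differential. Passing to the limit in the chain rule gives
\begin{equation}\label{chain}
-\int\Theta(\mathbf f)\dv(\psi\nabla u)\,d\m
=\int\psi\,d\Theta(\mathbf f)[\partial\mathbf f]\,d\m.
\end{equation}
Taking $\Theta(t)=\epsilon\arctan(t/\epsilon)$ and $\epsilon\to0$ shows that
$\partial f=0$ almost everywhere on $\{f=0\}$. Thus $\partial$ is well defined
and local on $\mathcal S$. Note that $W^{1,2}_{loc}\subset\mathcal S$.

\emph{Step 2: $e^{-|K_\xi|^2/4}\in\mathcal S$.}
For $0<t<1$ set $Z_t(x,z)=\partial_xp_t(x,z)+\partial_zp_t(x,z)$. This is the
kernel of the operator $f\mapsto\partial P_tf-P_t(\partial f+f\Delta u)$. Let
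$f,f'$ be compactly supported test functions, and put $a=P_\tau f'$ and
$c=P_{t-\tau}f$. Integration by parts, justified by the Gaussian bounds, gives
\begin{align*}
\frac{d}{d\tau}\int a\,\partial c\,d\m
&=\int(\Delta a\,\partial c+\Delta c\,\partial a+a\,\Delta u\,\Delta c)\,d\m\\
&=-\int\big(2\Hess u(\nabla a,\nabla c)+a\ip{\nabla\Delta u}{\nabla c}\big)\,d\m.
\end{align*}
Integrate over $\tau\in[0,t]$. Writing $p^x_\tau=p_\tau(x,\cdot)$, we obtain for
almost every $(x,z)$
\begin{align*}
Z_t(x,z)={}&-\Delta u(z)p_t(x,z)\\
&+\int_0^t\!\!\int\big(2\Hess u(\nabla p^x_\tau,\nabla p^z_{t-\tau})
+p^x_\tau\ip{\nabla\Delta u}{\nabla p^z_{t-\tau}}\big)\,d\m\,d\tau.
\end{align*}
Let $\ell_1$ be the Hardy--Littlewood maximal function of $1+|\Hess u|$, and let
$\ell_2$ be that of $\ell_1$. Both are invariant. By \eqref{hess} and the maximal
inequality, their mean squares on unit balls are uniformly bounded. Put
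$\mu(x)=\m(B_{\sqrt t}(x))$, which is also invariant.

By the Gaussian bounds and doubling, the inner integral above is at most
$C(\tau(t-\tau))^{-1/2}\ell_1(x)/\mu(x)$ for $\tau\leq t/2$. For $\tau\geq t/2$
the same bound holds with $\ell_1(z)$ in place of $\ell_1(x)$. Therefore
\begin{equation}\label{Z}
|Z_t(x,z)|\leq C\,\frac{\ell_1(x)+\ell_1(z)}{\mu(x)}.
\end{equation}
For $g\in G^0$, consider the locally Lipschitz function
\[
k_g(x)=p_{2t}(x,gx)=\int p^x_t\,p^{gx}_t\,d\m.
\]
Since $u$ is invariant, differentiating under the integral and integrating by
parts gives
\[
\partial k_g(x)=\int\big(Z_t(x,\cdot)p_t^{gx}+p_t^xZ_t(gx,\cdot)
+\Delta u\,p_t^xp_t^{gx}\big)\,d\m .
\]
By \eqref{Z}, $|\partial k_g|\leq C\ell_2/\mu$. Also $k_g\leq k_e$ and
$k_e\geq C^{-1}/\mu$. Hence $|\partial(k_g/k_e)|\leq C\ell_2$, uniformly in $g$
and $t$.

Now take $g=\exp(\sqrt{2t}\,\xi)$ and let $t\to0$. By Lemma \ref{killing} (1) and
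the convergence of heat kernels on tangent cones,
$k_g/k_e\to e^{-|K_\xi|^2/4}$ almost everywhere. Weak compactness in $L^2_{loc}$
completes this step.

\emph{Step 3: the derivative.}
Write $K=K_\xi$ and let $f\in\mathcal A$. By invariance of $u$, we have
$(\partial f)\circ\exp(t\xi)=\partial(f\circ\exp(t\xi))$. Differentiate at $t=0$,
using Lemma \ref{killing} (2) on the left. This gives
\[
\partial(\xi f)=\Hess u(\nabla f,K)+\Hess f(\nabla u,K).
\]
On a coordinate set from Lemma \ref{killing}, write $K=\sum a_i\nabla f_i$. There
$|K|^2=\sum g_{ij}(\xi f_i)(\xi f_j)$ is a smooth function of the Sobolev
functions $\xi f_i$ and $g^{ij}$. Its derivative by the chain rule is
\[
2\sum_ia_i\,\partial(\xi f_i)-\sum_{i,j}a_ia_j\,\partial g^{ij}=2\Hess u(K,K),
\]
since the terms containing $\Hess f_i$ cancel. On the subset where
$\det(g^{ij})\geq\epsilon$, the function $e^{-|K|^2/4}$ agrees with a Sobolev
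function to which this computation applies. By locality,
\begin{equation}\label{dK}
\partial\, e^{-|K|^2/4}=-\tfrac12\Hess u(K,K)\,e^{-|K|^2/4}
\quad\text{almost everywhere}.
\end{equation}

\emph{Step 4: conclusion.}
Finitely many of the functions $e^{-M(\xi,\xi)/4}$ form coordinates on the space
of inner products on $\g$. By \eqref{chain} and \eqref{dK}, every compactly
supported $C^1$ function $\Theta$ on this space satisfies
\[
-\int\Theta(M)\dv(\psi\nabla u)\,d\m=\int\psi\,d\Theta(M)[\dot M]\,d\m,
\]
where $\dot M(\xi,\xi')=2\Hess u(K_\xi,K_{\xi'})$. Regarded as a function of $M$,
the quantity $W$ is smooth, and $dW[\dot M]=\ip{\Pi}{\Hess u}$.

The Riemannian metric $\tr(M^{-1}\dot MM^{-1}\dot M)$ on the space of inner
products is complete, and in this metric $|\dot M|\leq2|\Hess u|$. Choose
compactly supported cut-offs $\Theta_i\to1$ with $0\leq\Theta_i\leq 1$ and
gradients at most $1/i$. Taking $\Theta=\Theta_iF(W)$ and $i\to\infty$ proves
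\eqref{var}.
\end{proof}

\begin{lemma}\label{L1}
The function $W$ is locally integrable. Hence \eqref{var} also holds for
$F(t)=t$.
\end{lemma}

\begin{proof}
Choose $T$ so that $A=\{x\in\Omega_1:|W(x)|\leq T\}$ has positive measure. The
function $u=J_11_A$ is positive and invariant, and $\Delta u=u-1_A$. We have
$|\nabla u|\leq C_0u$. Outside $\Omega_2$ this follows from \eqref{gradient}, and
on $\Omega_2$ the function $u$ has a positive lower bound.

Let $\psi=e^{-d(y,\cdot)/(2C_0)}$. By polynomial volume growth and \eqref{hess},
$\psi$ may be used in \eqref{var}. If $F$ is as in Lemma \ref{variation}, with
$0\leq F(t)\leq|t|$ and $|F'|\leq1$, we obtain
\[
\frac12\int F(W)\,\psi u\,d\m\leq
T\int_A\psi\,d\m+\sqrt{S_2}\int\psi|\Hess u|\,d\m<\infty.
\]
Let $F$ increase to $\sqrt{1+t^2}-1$.
\end{proof}

The following estimate is the heart of the paper.

\begin{lemma}\label{key}
There is $C<\infty$ such that, for $0<r\leq\frac18$,
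\[
\operatorname*{ess\,inf}_{\Omega_{4r}}W\leq
\frac{\sqrt{(N-1)S_2}-S_1}{2}\,\log\frac1r+C.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: integration on the quotient.}
Divide $(1+\rho-d(y,\cdot))_+$ by its integral along $G^0$. This gives a locally
Lipschitz function $\zeta\geq0$ with $\int_{G^0}\zeta(gx)\,dg=1$, whose support
meets each $\Omega_t$ in a bounded set. Put $\nu=\zeta\m$.

Let $a$ and $f\in W^{1,2}_{loc}$ be invariant, with $a|\nabla f|$ locally
integrable and supported in some $\Omega_t$. Fubini's theorem and unimodularity
give
\[
\int a\ip{\nabla\zeta}{\nabla f}\,d\m
=\int\zeta a\Big\langle\nabla\!\int_{G^0}\zeta\circ g^{-1}dg,\nabla f\Big\rangle d\m=0.
\]
Therefore integration by parts, \eqref{bochner} and \eqref{var} all hold with
respect to $\nu$, for invariant functions and invariant test functions supported
in some $\Omega_t$. Fubini's theorem also gives
$\nu(\Omega_t)\leq C\m(B_{t+1}(y))$, so $\nu$ has polynomial growth. In the rest
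of this proof, integrals over $Y$ are taken with respect to $\nu$.

\emph{Step 2: a viscous family of rays.}
Let $\sigma$ be the multiple of $1_{\{2\leq\rho\leq3\}}$ with $\int\sigma=1$. Fix
$r$. All limits below are taken as $\lambda\to\infty$. Define the positive
invariant functions
\[
u=J_\lambda1_{\Omega_r},\qquad\bar u=\frac2\lambda J_\lambda(\sigma/u),\qquad
\chi=u\bar u,
\]
and put
\[
b=-\frac{\log u}{\lambda},\quad\bar b=\frac{\log\bar u}{\lambda},\quad
\beta=\frac{b+\bar b}{2},\quad V=\nabla\beta,\quad U=\nabla b-\nabla\bar b.
\]
By \eqref{resolvent}, $b\to(\rho-r)_+$ uniformly on $\Omega_4$, and $b\geq3$
outside $\Omega_4$ for large $\lambda$. Cutting $\{2\leq\rho\leq3\}$ into thin
shells and applying \eqref{resolvent} to each gives
\begin{equation}\label{ubar}
\bar b\leq\rho-r+o(1)\quad\text{uniformly on }\Omega_1.
\end{equation}
On $\{r<\rho<2\}$ we have
\begin{gather}
\Delta b=\lambda(|\nabla b|^2-1),\qquad
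\Delta\bar b=\lambda(1-|\nabla\bar b|^2),\qquad
\nabla\chi=-\lambda\chi U,\label{eqs}\\
\dv(\chi V)=0,\qquad
\dv(\chi U)=\lambda\chi\big(|\nabla b|^2+|\nabla\bar b|^2-2-|U|^2\big).\label{divs}
\end{gather}
Moreover, $\chi V=(u\nabla\bar u-\bar u\nabla u)/(2\lambda)$ has divergence
$-\sigma$ on $\{\rho>r\}$, and it decays exponentially in $\rho$. Let
$\eta\in C_c^\infty(0,\frac74)$. Testing against $\int_0^b\eta(t)\,dt$ gives, for
large $\lambda$,
\begin{equation}\label{flux}
\int\eta(b)\,\chi\ip{V}{\nabla b}=\int_\R\eta\,dt.
\end{equation}

\emph{Step 3: the density is bounded.}
We claim that for $0<\theta\leq\frac12$ there is $C_\theta$, independent of $r$,
such that for large $\lambda$
\begin{equation}\label{density}
\chi\leq C_\theta\quad\text{on }\{\rho\geq r+\theta\}.
\end{equation}
By \eqref{gradient}, $|\nabla b|^2\leq1+C_1/\lambda$ on $\{\rho>r+\theta/2\}$,
where $C_1=C(N)/\theta$. Put $L=2C_1+1$, $a=1-L/\lambda$ and
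$\Phi=u^{-a}=e^{-Lb}/u$. On the same set,
\[
\Delta\Phi=\lambda^2\Phi\big(a(a+1)|\nabla b|^2-a\big)
\leq\lambda^2\Phi\big(a^2+2C_1/\lambda\big)\leq(\lambda^2-\lambda)\Phi.
\]
Let $A=2e^{4L}\sup\sigma$. Since $b\leq4$ on the support of $\sigma$,
\[
(\lambda^2-\Delta)(A\Phi)\geq2\lambda\sigma/u=(\lambda^2-\Delta)\bar u
\quad\text{on }\{\rho>r+\theta/2\}.
\]
Let $B$ be the supremum of $\bar u$ on $\Omega_{r+3\theta/4}$, and let
$w=(\bar u-A\Phi-B)_+$. This function vanishes on $\Omega_{r+3\theta/4}$. It also
vanishes for large $\rho$, because $\bar u$ is bounded and $\Phi\to\infty$.
Testing the last inequality against $w$ gives
$\int(|\nabla w|^2+\lambda^2w^2)\leq0$, so $w=0$. Hence $\chi\leq A+Bu$. By
\eqref{ubar} and \eqref{resolvent}, $Bu\leq e^{-\lambda\theta/4+o(\lambda)}$ on
$\{\rho\geq r+\theta\}$. This proves \eqref{density}.

By a \emph{shell} we now mean a set $\{t_1\leq\rho\leq t_2\}$ with
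$r<t_1<t_2<2$. On every shell, $\chi$ is bounded, and
$|\nabla b|^2,|\nabla\bar b|^2\leq1+O(\lambda^{-1})$ by \eqref{gradient}. Test
the second equation in \eqref{divs} against a cut-off depending on $\rho$. On
every shell we find
\begin{equation}\label{unit}
\int\chi\Big(|U|^2+\big|1-|\nabla b|^2\big|+\big|1-|\nabla\bar b|^2\big|\Big)
=O(\lambda^{-1}).
\end{equation}
Thus, on shells, the bounded vector fields $\nabla b$, $\nabla\bar b$ and $V$
agree and have unit length up to errors tending to zero in $L^2(\chi\nu)$. In
particular, \eqref{flux} gives
\begin{equation}\label{mass}
\int\eta(b)\chi\to\int_\R\eta\,dt.
\end{equation}

\emph{Step 4: the Riccati inequality.}
Let $\varphi\in C_c^\infty(0,\frac74)$. Inside integrals over $Y$, functions of
one variable are evaluated at $b$. Apply \eqref{bochner} to $b$ with the test
function $\varphi^2\chi$. By \eqref{eqs},
\[
\nabla\Delta b=\lambda\nabla|\nabla b|^2=2\lambda\Hess b(\nabla b,\cdot),\qquad
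\chi\nabla b+\frac{\nabla\chi}{2\lambda}=\chi V.
\]
Using $\dv(\chi V)=0$, we obtain
\begin{align}
\int\chi\varphi^2\|\mathbf Hb\|^2
&\leq-\int\Big\langle\nabla\Delta b,\ \varphi^2\chi V
+\frac{\chi}{2\lambda}\nabla(\varphi^2)\Big\rangle\notag\\
&=2\int\chi\varphi\varphi'\big(\Delta b\,\ip{\nabla b}{V}
-\Hess b(\nabla b,\nabla b)\big).\label{riccati}
\end{align}
By the Cauchy--Schwarz inequality, the left side stays bounded, for every such
$\varphi$. Hence for $\eta\in C_c^\infty(0,\frac74)$,
\begin{align*}
\int\chi\eta\Hess b(\nabla b,\nabla b)
&=\frac1{2\lambda}\int\chi\eta\ip{\nabla\Delta b}{\nabla b}\\
&=\frac12\int\chi\,\Delta b\,\Big(\eta\ip{U}{\nabla b}
-\frac{\eta\Delta b+\eta'|\nabla b|^2}{\lambda}\Big)\longrightarrow0,
\end{align*}
where the limit uses \eqref{unit}.

For $\bar b$, we have $\nabla\Delta\bar b=-2\lambda\Hess\bar b(\nabla\bar b,\cdot)$
and $\chi\nabla\bar b-\nabla\chi/(2\lambda)=\chi V$. The same computation gives
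\[
\int\chi\varphi^2\|\mathbf H\bar b\|^2\leq
2\int\chi\varphi\varphi'\big(\Delta\bar b\,\ip{\nabla b}{V}
-\Hess\bar b(\nabla\bar b,\nabla b)\big),
\]
and $\int\chi\eta\Hess\bar b(\nabla\bar b,\nabla\bar b)\to0$. Average the
statements for $b$ and $\bar b$. By convexity of $\|\cdot\|^2$ and \eqref{unit},
\[
\int\chi\varphi^2\|\mathbf H\beta\|^2\leq2\int\chi\varphi\varphi'\Delta\beta+o(1),
\qquad\int\chi\varphi\varphi'\Hess\beta(V,V)\to0.
\]
Let $\mathbf I=(\mathrm{Id}-V\otimes V,\ N-n)$. Then
\[
\ip{\mathbf H\beta}{\mathbf I}=\Delta\beta-\Hess\beta(V,V),\qquad
\|\mathbf I\|^2=N-2|V|^2+|V|^4.
\]
Expanding the square and using \eqref{unit} and \eqref{mass}, we conclude that
\begin{equation}\label{kasner}
\int\chi\,\|\varphi\,\mathbf H\beta-\varphi'\,\mathbf I\|^2
\leq(N-1)\int_\R\varphi'^2\,dt+o(1).
\end{equation}

\emph{Step 5: conclusion.}
Choose a smooth function $\vartheta$ which vanishes outside $[r,\frac32]$, equals
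$1$ on $[2r,1]$, is monotone on the two remaining intervals, and satisfies
$|\vartheta'|\leq10/t$. Put
\[
\varphi=\vartheta\sqrt t,\qquad\omega=\vartheta/\sqrt t,\qquad
\eta=\varphi\omega=\vartheta^2,\qquad\ell=\log(1/r).
\]
Up to errors bounded independently of $r$,
\[
\int_\R\varphi'\omega\,dt=\frac\ell2,\qquad
\int_\R\varphi'^2\,dt=\frac\ell4,\qquad
\int_\R\omega^2\,dt=\ell.
\]
Pair $\varphi\mathbf H\beta-\varphi'\mathbf I$ with $\omega\,(\Pi,0)$ in
$L^2(\chi\nu)$. By \eqref{Pi}, \eqref{mass} and \eqref{kasner},
\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\int\chi\eta\ip{\Pi}{\Hess\beta}
\geq\frac{S_1-\sqrt{(N-1)S_2}}{2}\,\ell-C.
\end{equation}

On the other hand, $\Pi$ annihilates $\nabla u$ and $\nabla\bar u$, so
\[
2\lambda\chi\ip{\Pi}{\Hess\beta}=u\ip{\Pi}{\Hess\bar u}-\bar u\ip{\Pi}{\Hess u}.
\]
Apply Lemmas \ref{variation} and \ref{L1} to $\bar u$ with the test function
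$\eta u$, and to $u$ with the test function $\eta\bar u$. Subtracting gives
\[
\int\chi\eta\ip{\Pi}{\Hess\beta}=-\int W\eta'\chi\ip{V}{\nabla b}
=-\int W\eta'\chi+o(1).
\]
The last equality holds because, on a shell, $W$ is integrable while
$\chi(\ip{V}{\nabla b}-1)$ is bounded and tends to zero in measure.

For large $\lambda$, the region where $\eta'(b)<0$ lies in
$\{r+\frac12\leq\rho<2\}$. By \eqref{density}, it contributes at most
$C\int_{\Omega_2}|W|$, with $C$ independent of $r$. The region where $\eta'(b)>0$
lies in $\Omega_{4r}$, and the integral of $\eta'\chi$ over it tends to $1$ by
\eqref{mass}. Therefore
\[
\limsup_{\lambda\to\infty}\int\chi\eta\ip{\Pi}{\Hess\beta}
\leq C-\operatorname*{ess\,inf}_{\Omega_{4r}}W.
\]
Together with \eqref{lower}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We show that for all small $t$ and almost every $x\in\Omega_t$,
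\begin{equation}\label{cover}
\cov_j(7t)\leq C\,v_j(x)\,t^{-d_j}.
\end{equation}
By invariance we may assume $d(x,y)<t$. Let $L=G_j^0/\exp\kk_j$. This Lie group
acts properly on $G_j^0y$ with finite isotropy. Give $\g_j/\kk_j$ the quotient
norm induced by $M(x)$, and let $\mathcal E$ be its ball of radius $t$. The
Lebesgue measure of $\mathcal E$ is a fixed multiple of $t^{d_j}/v_j(x)$.

Lemma \ref{killing} (1) and the triangle inequality give
$d(x,\exp(\xi)x)\leq|K_\xi|(x)$. Hence $d(y,\exp(\xi)y)\leq3t$ for
$\xi\in\mathcal E$. Fix a small ball $O$ about $0$ in $\g_j/\kk_j$ such that
$\exp$ is a diffeomorphism near $\overline O$ and $\exp(\xi)y\neq y$ on
$\partial O$. For small $t$, the connected set $\mathcal E$ cannot meet
$\partial O$, so it lies in $O$. Thus $\exp\mathcal E$ has Haar measure at least
$C^{-1}t^{d_j}/v_j(x)$.

If the points $g_iy$, with $g_i\in L$, are $7t$-separated and lie in a fixed
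ball, then the sets $g_i\exp\mathcal E$ are disjoint and lie in a fixed compact
subset of $L$. Only finitely many components of $G_jy$ meet a given ball, and
each is isometric to $G_j^0y$. This proves \eqref{cover}.

Now take $t=4r$, raise \eqref{cover} to the power $c_j$, multiply over $j$, and
apply Lemma \ref{key}. The resulting exponent is
$S_1+\frac12(\sqrt{(N-1)S_2}-S_1)=\kappa(c,d)$.
\end{proof}

To use Theorem \ref{local}, we need to bound the dimensions of limit orbits.

\begin{lemma}\label{dim}
Let $X$ and $\Gamma$ be as in Theorem \ref{weighted}, and let $(Y,y,G)$ be an
equivariant asymptotic cone of $(\tilde X,\Gamma)$ along $R_i\to\infty$.

(1) We have $\dim Gy\leq n-1$.

(2) If a normal subgroup $\Lambda\leq\Gamma$ converges to $L$, then
$\dim Ly-\rk\Lambda\leq\dim Gy-\rk\Gamma$.

(3) If \eqref{halving} holds, then $\dim Gy\leq\rk\Gamma$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{killing}, at almost every point outside $G^0y$ the map
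$\xi\mapsto K_\xi$ embeds $\g$ in the orthogonal complement of the unit vector
$\nabla\rho$. The essential dimension of $Y$ is at most $n$, so $\dim\g\leq n-1$.

(2) Join $\Lambda$ to $\Gamma$ by a chain of normal subgroups with cyclic
quotients, and pass to a subsequence along which all of them converge. It
suffices to treat one step $\Lambda'\subset\Lambda''$ with infinite quotient,
generated by $\gamma$, and to show that the limits satisfy
$\dim L'y<\dim L''y$.

The numbers $d(\gamma^l\tilde p,\Lambda'\tilde p)$ start at $0$, tend to
infinity, and change by at most $|\gamma|$ as $l$ increases by one. For $t>0$,
choose $l_i$ so that this number is $tR_i+O(1)$, and take a shortest element of
$\Lambda'\gamma^{l_i}$. In the limit we obtain $g\in L''$ with
$d(gy,y)=d(gy,L'y)=t$. Since $t$ is arbitrary, the submanifold $L'y$ is not open
in $L''y$. So it has smaller dimension.

(3) Regard $\Gamma$ as a lattice in a simply connected nilpotent Lie group of
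dimension $k=\rk\Gamma$ and step $q$. As in \cite{BG}, we work with logarithms.
Let $\C_R$ be the convex hull of $\log D^\Gamma(R)$, and let $\mathcal L$ be the
additive group generated by $\log\Gamma$.

\emph{Sums are represented by words.}
In any nilpotent Lie group of step at most $q$, given $\xi_1,\dots,\xi_m$ in its
Lie algebra, define
\[
w_2(t)=\exp(t\xi_1)\cdots\exp(t\xi_m),\qquad w_{l+1}(t)=w_l(2t)\,w_l(t)^{-2^l}.
\]
By the Baker--Campbell--Hausdorff formula, $\log w_l(t)$ is a polynomial in $t$
of degree at most $q$. By induction it has the form $Q_lt\sum\xi_a+O(t^l)$, with
$Q_l$ a nonzero integer. Hence $w_{q+1}(1)=\exp(Q\sum\xi_a)$, where $Q=Q(q)$. In
this word, each letter $\exp(\pm\xi_a)$ occurs at most $C(q)$ times. Therefore,
for any number of elements $\gamma_a\in\Gamma$,
\begin{equation}\label{word}
\exp\Big(Q\sum\log\gamma_a\Big)\in\Gamma,\qquad
\Big|\exp\Big(Q\sum\log\gamma_a\Big)\Big|\leq C\sum|\gamma_a|.
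\end{equation}
In particular $Q\mathcal L\subset\log\Gamma$, so $\mathcal L$ is discrete.

\emph{The convex hulls are doubling.}
Fix $\epsilon>0$. By \eqref{halving}, for large $R$ every
$\gamma\in D^\Gamma(R)$ is a product of a bounded number of elements of
$D^\Gamma(\epsilon R)$. So $\log\gamma$ is a bounded linear combination of
iterated brackets of their logarithms. By downward induction on the degree, each
bracket is a bounded linear combination of logarithms of iterated group
commutators of weight at most $q$ in these elements. Such commutators lie in
$D^\Gamma(R/2)$ if $\epsilon=\epsilon(q)$ is small. Thus there is $A$ such that
\begin{equation}\label{double}
\C_R\subset A\,\C_{R/2}\quad\text{for all large }R.
\end{equation}

\emph{Lattice points in the convex hull are short.}
Let $\xi\in\mathcal L\cap\C_R$, with $R$ large. By \eqref{double} and
Carath\'eodory's theorem, $\xi=\sum_{a=0}^kt_a\log\gamma_a$, where
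$|\gamma_a|\leq R/(2k+2)$ and $0\leq t_a\leq C$. Since
$(k+1)\log\gamma_a\in\C_{R/2}$,
\[
\xi-\sum_a\lfloor t_a\rfloor\log\gamma_a\in\mathcal L\cap\C_{R/2}.
\]
Repeat this until the remainder lies in a fixed finite subset of $\mathcal L$. We
have then written $\xi$ as a sum of logarithms of elements whose lengths add up
to at most $C(R+1)$. By \eqref{word},
\begin{equation}\label{short}
|\exp(Q\xi)|\leq C(R+1)\quad\text{for all }\xi\in\mathcal L\cap\C_R.
\end{equation}

Now suppose $\dim Gy>k$. Choose $\xi_0,\dots,\xi_k\in\g$ independent modulo the
isotropy algebra of $y$. After scaling them down, there is $c>0$ such that
$d(y,\exp(\xi_a)y)<1$ for each $a$, and
\begin{equation}\label{move}
d\Big(y,\exp\Big(Q\sum t_a\xi_a\Big)y\Big)\geq c
\quad\text{whenever }\max|t_a|=1.
\end{equation}
Fix $l$ and an integer $m\geq(k+1)A^l$. Choose $\gamma_{a,i}\in\Gamma$ converging
to $\exp(\xi_a/m)$. For large $i$ we have $\gamma_{a,i}^m\in D^\Gamma(R_i)$, so
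$\log\gamma_{a,i}\in m^{-1}\C_{R_i}$. These $k+1$ vectors satisfy a relation
$\sum t_{a,i}\log\gamma_{a,i}=0$ with $\max_a|t_{a,i}|=1$. Along a subsequence,
the integers $m_a=\lfloor mt_{a,i}\rfloor$ do not depend on $i$, and
$\max|m_a|=m$. By \eqref{double},
\[
\eta_i:=\sum_am_a\log\gamma_{a,i}=\sum_a(m_a-mt_{a,i})\log\gamma_{a,i}
\in\frac{k+1}{m}\,\C_{R_i}\subset\C_{2^{-l}R_i}.
\]
The element $\exp(Q\eta_i)$ is a fixed word in the $\gamma_{a,i}$. Since $G^0$
has step at most $q$, it converges to $\exp(Q\sum(m_a/m)\xi_a)$. Then
\eqref{short} and \eqref{move} give $c\leq C2^{-l}$, which is false for large
$l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
By Lemma \ref{dim}, in both cases of the theorem every limit $G_j$ of $\Gamma_j$
satisfies $\dim G_jy\leq d_j$. The number $\kappa=\kappa(c,d)$ is nondecreasing
in each $d_j$. Put $F(R)=\sum c_j\log\#D^{\Gamma_j}(R)$ and fix $\epsilon>0$. We
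claim that there are $t_0>0$ and $R_*$ such that every $R\geq R_*$ admits
$t\in[t_0,\frac12]$ with
\begin{equation}\label{step}
F(R)\leq F(tR)+(\kappa+\epsilon)\log(1/t).
\end{equation}

If not, there are $R_i\to\infty$ for which \eqref{step} fails for all
$t\in[\frac1i,\frac12]$. Pass to an equivariant asymptotic cone along this
sequence. By Theorem \ref{local}, some $t<\frac12$ satisfies
\[
\sum_jc_j\log\cov_j(t/3)\leq(\kappa+\epsilon)\log(1/t).
\]
For large $i$, the set $D^{\Gamma_j}(R_i)\tilde p$ is covered by $\cov_j(t/3)$
balls of radius $tR_i/2$. Each of them contains at most $\#D^{\Gamma_j}(tR_i)$
points of $\Gamma_j\tilde p$. Thus \eqref{step} holds for $R_i$ and $t$, a
contradiction.

Iterating \eqref{step} until the radius drops below $R_*$ gives
\[
F(R)\leq F(R_*)+(\kappa+\epsilon)\log\frac{R}{t_0R_*}.
\]
Divide by $\log R$, let $R\to\infty$, and then let $\epsilon\to0$.
\end{proof}

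\begin{proof}[Proof of Theorem \ref{growth}]
The exponent $\delta$ is unchanged on passing to a subgroup of finite index. So
we may assume that the group is torsion-free and nilpotent. Apply Theorem
\ref{weighted} with $s=1$, $c_1=1$ and $\Gamma_1=\Gamma$. The equality cases are
constructed in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Part (2) is proved in the Appendix. For (1), let $\Gamma_j$ be the lower central
series of $\Gamma$. Take $d_j=\rk\Gamma_j$, $c_1=1$, and $c_j=2$ for $j\geq2$.
Then
\[
S_1=\sum_j(2j-1)k_j,\qquad S_2=\sum_j(2j-1)^2k_j=N(\Gamma)-1.
\]
The ranks $d_j$ do not increase on passing to a subgroup, and they are unchanged
on passing to a subgroup of finite index. By \eqref{kappa}, the same is true of
$N(\Gamma)$. We may therefore assume that $\Gamma$ is torsion-free and, in the
case $E(X,p)<\frac12$, that it has finite index in $\pi_1(X)$. Under either
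hypothesis, Theorem \ref{weighted} then applies with these $d_j$.

For $\gamma\in\Gamma_i$, the word length of $\gamma^l$ is $O(l^{1/i})$
(\cite{Bass}). Taking products of powers of representatives of bases for the
quotients $\Gamma_i/\Gamma_{i+1}$ modulo torsion, we get
\[
\#D^{\Gamma_j}(R)\geq C^{-1}R^{\sum_{i\geq j}ik_i}\qquad(R\geq1).
\]
Hence
\[
\frac{S_1+S_2}{2}=\sum_i(2i-1)\,i\,k_i=\sum_jc_j\sum_{i\geq j}ik_i
\leq\frac{S_1+\sqrt{(N-1)S_2}}{2}.
\]
This says that $S_2\leq N-1$, that is, $N(\Gamma)\leq N$.
\end{proof}

\section{Appendix: The examples}

We use the ansatz of \cite{Wei}. See also \cite{PW} for the group $\mathbb Z$,
and \cite{NPZ} for the Heisenberg group in dimension $13$.

Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $\mathcal N$
of dimension $k$. Write its Lie algebra as $\bigoplus V_j$, where $V_j$
complements the $(j+1)$-st term of the lower central series in the $j$-th. Then
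$\dim V_j=k_j$. Fix an inner product on each $V_j$. For $\alpha_j>0$ and
$0<\epsilon\leq1$, define left-invariant metrics and a warping function by
\[
g_r=\sum_jh_j(r)^2\,|\cdot|^2_{V_j},\qquad
h_j=\epsilon^{j-1}(1+r^2)^{-\alpha_j/2},\qquad f=r(1+r^2)^{-1/4}.
\]
Put $m=N-k-1$ and $a=\sum k_j\alpha_j$. Consider
\[
X=[1,\infty)\times(\Gamma\backslash\mathcal N),\qquad g=dr^2+g_r,\qquad
\m=f^m\,\mathrm{vol}_g.
\]
The boundary is convex, because the $h_j$ decrease. So $X$ is $\RCD(0,N)$ as soon
as $\Ric_N=\Ric-m\Hess f/f$ is nonnegative (\cite{Han2}). Its essential dimension
is $k+1$, and $\pi_1(X)=\Gamma$.

For unit vectors $e\in V_j$, the warped product formulas give
\begin{align}
\Ric_N(\partial_r,\partial_r)&=
\frac{\frac32m+a+\big(\frac m4-\sum_ik_i\alpha_i(\alpha_i+1)\big)r^2}{(1+r^2)^2},
\label{radial}\\
(\Ric_N-\Ric_{g_r})(e,e)&=
\alpha_j\,\frac{1+m+\big(\frac m2-1-a\big)r^2}{(1+r^2)^2}.\label{tangential}
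\end{align}
The tensor in \eqref{tangential} is diagonal with respect to $\bigoplus V_j$. The
mixed terms $\Ric_N(\partial_r,e)$ vanish by the Codazzi equation. Indeed, the
shape operator $B$ preserves each $V_j$, so
$\tr(\mathrm{ad}_e\circ B)=\tr\mathrm{ad}_{Be}=0$.

If $m$ is a positive integer, consider also the smooth open $N$-manifold
\[
X'=\R^{m+1}\times(\Gamma\backslash\mathcal N),\qquad dr^2+f^2g_{S^m}+g_r.
\]
Its Ricci tensor is given by the same formulas in the directions above. It is
positive in the sphere directions, since $f''/f<0$, $0<f'\leq1$ and $h_j'\leq0$.
The manifold $X'$ has sublinear diameter growth. So its escape rate is less than
$\frac12$ whenever $\Ric\geq0$ (\cite[Section 2.2]{NPZ}).

\begin{proof}[Proof of Theorem \ref{nil} (2)]
The inequality $N>N(\Gamma)$ says that $m>4\sum k_j\,j(j-1)$. Take
$\alpha_j=j-1+j\eta$, with $\eta>0$ so small that
$m>4\sum k_j\alpha_j(\alpha_j+1)$. Then \eqref{radial} is positive. Since
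$k_2\geq1$ and $\alpha_2>1$, we also have $m/2>1+a$. So \eqref{tangential} is at
least $c/(1+r^2)$, with $c>0$ independent of $\epsilon$.

For $l\geq i+j$ we have $h_l/(h_ih_j)\leq\epsilon(1+r^2)^{-1/2}$. Up to a fixed
factor, this bounds the structure constants in a $g_r$-orthonormal basis. Hence
$|\Ric_{g_r}|\leq C\epsilon^2/(1+r^2)$. For small $\epsilon$, the spaces $X$ and
$X'$ have the required properties.
\end{proof}

\begin{proof}[Equality in Theorem \ref{growth}]
Take $\Gamma=\mathbb Z^k$ and $m=N-k-1\geq4$. Define $\alpha=\alpha_1>0$ by
$4k\alpha(\alpha+1)=m$. Then \eqref{radial} is positive. So is
\eqref{tangential}, because $m/4\geq k\alpha$ and $m/4\geq1$.

Let $\gamma\in\mathbb Z^k$ have Euclidean norm at most $R^{1+\alpha}$. Travelling
out to $r=R$, along the fiber, and back represents $\gamma$ by a loop of length
$O(R)$. Since $k(2\alpha+1)^2=N-1$,
\[
\delta(\mathbb Z^k)\geq k(1+\alpha)=\frac{k+\sqrt{k(N-1)}}{2}.
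\]
Thus $X$ attains equality in (1) with $n=k+1$. For integer $N$, the manifold $X'$
attains equality in (2).
\end{proof}

\end{document}
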